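\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\wdm}{\operatorname{wdim}}
\newcommand{\mdim}{\operatorname{mdim}}
\newcommand{\sdim}{\operatorname{sdim}}
\newcommand{\ev}{\mathit{ev}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ext}{\mathrm{AE}}

\title{A homotopical approach to the mean dimension of full shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ be a countably infinite amenable group and $K$ a compact metric space. Tsukamoto computed the mean dimension of the full shift on $K$ when $K$ is finite dimensional, and asked whether it is infinite for all other $K$. The answer is no: the full shift on the infinite dimensional compactum of Dydak and Walsh has mean dimension $1$. More generally, the mean dimension of $K^\Gamma$ is either infinite or equal to $h(K)$, the largest cohomological dimension of $K$ over a field. It is finite whenever $h(K)\leq 1$, whereas for each finite value $h(K)\geq 2$ both cases occur among infinite dimensional alphabets. The proofs study the growth of widths for the pseudo-distance of evaluation. They also show that no subshift of $K^\Gamma$ has a finite mean dimension greater than $h(K)$.
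\end{abstract}

\section{Introduction}

Let $\Gamma$ be a countably infinite amenable group. Mean dimension, introduced by Gromov \cite{Gro}, counts the parameters of a compact $\Gamma$-space per element of the group. The first space on which to test it is the full shift $K^\Gamma$, where the alphabet $K$ is a compactum (a non-empty compact metric space).

Lindenstrauss and Weiss \cite{LW} showed that $\mdim K^\zz\leq\dim K$, with equality for cubes. Tsukamoto \cite{Tsu} settled the case of a finite dimensional alphabet: the mean dimension is $\dim K$ or $\dim K-1$, according to whether $\dim K^2$ is $2\dim K$ or $2\dim K-1$. In both cases this number equals
\[
h(K)=\sup\{\dim_F K \mid F=\qq \text{ or } F=\zz/p,\ p \text{ prime}\},
\]
where $\dim_F$ is the cohomological dimension with coefficients in $F$. In the same paper he posed the remaining problem: \emph{if $K$ is infinite dimensional, is $\mdim K^\zz$ infinite?} (For a counterpart which depends on the metric of $K$, see the recent \cite{LPSS}.)

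The difficulty is that cohomology does not detect infinite dimension. Dranishnikov \cite{Dr1} constructed an infinite dimensional compactum of finite integral cohomological dimension, and Dydak and Walsh \cite{DW} found one with $\dim_\zz K=2$ and $\dim_\zz K^2=3$.

We write mean dimension in the notation of Gournay \cite{Gou}, who follows Gromov in recovering von Neumann dimension as a growth factor of widths for the pseudo-distance of evaluation. This factor needs no Hilbertian structure, and in fact it needs no linear structure either. For a vector space as alphabet, the normalization property of \cite{Gou} says that the factor of the whole space is the dimension of the alphabet. The following theorem describes what replaces that property for an arbitrary compactum.

\begin{teo}\label{t1}
Let $\Gamma$ be a countably infinite amenable group.
\begin{enumerate}\renewcommand{\labelenumi}{{\normalfont \alph{enumi}.}}
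\item For every compactum $K$, either $\mdim K^\Gamma=h(K)$ or $\mdim K^\Gamma=\infty$.
\item If $h(K)\leq 1$, then $\mdim K^\Gamma=h(K)$. In particular, the full shift on the infinite dimensional compactum of Dydak and Walsh has mean dimension $1$.
\item For every integer $n\geq 2$ there are infinite dimensional compacta $K$ and $K'$ with $h(K)=h(K')=n$, $\mdim K^\Gamma=n$ and $\mdim (K')^\Gamma=\infty$.
\end{enumerate}
\end{teo}

Hence Tsukamoto's question has a negative answer, and the mean dimension of a full shift is always an integer or infinite. Part a rests on a statement about all subshifts, that is, non-empty closed invariant subsets. It is a dynamical analogue of Alexandroff's theorem that covering dimension, when finite, is cohomological.

\begin{teo}\label{t2}
If $X\subset K^\Gamma$ is a subshift and $\mdim X<\infty$, then $\mdim X\leq h(K)$.
\end{teo}

With theorem \ref{t1}.c, this gives a full shift of infinite mean dimension which has no subshift of mean dimension in $]2,\infty[$. Another consequence concerns embeddings. By \cite{GQT}, a $\zz$-system with the marker property (for instance, an extension of an irrational rotation) and of mean dimension less than $N/2$ embeds equivariantly in $([0,1]^N)^\zz$. So, for the Dydak--Walsh compactum $K$, the product of $K^\zz$ with an irrational rotation embeds in $([0,1]^3)^\zz$.

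When $2\leq h(K)<\infty$ we give a sufficient condition for each alternative of theorem \ref{t1}.a (P3 and P5 below). We do not claim that every compactum satisfies one of these two conditions.

\section{Definition and properties of $\mdim$}

Polyhedra are finite, finite products carry the supremum distance, and cohomology is \v{C}ech cohomology. As in \cite[\S2]{Gou}, widths are taken for pseudo-distances which need not induce the topology.

\begin{defi}
Let $X$ be a compactum and $\rho$ a continuous pseudo-distance on $X$. Then $\wdm_\eps(X,\rho)$ is the least dimension of a polyhedron $P$ admitting a continuous map $X\to P$ whose fibers have $\rho$-diameter less than $\eps$.
\end{defi}

We omit $\rho$ when it is the given distance. Let $d$ be the distance of $K$, and let $\Gamma$ act on $K^\Gamma$ by $(\gamma x)(\gamma')=x(\gamma'\gamma)$. For a finite set $\Omega\subset\Gamma$ put
\[
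\ev_\Omega(x,y)=\max_{\gamma\in\Omega}d\big(x(\gamma),y(\gamma)\big).
\]

\begin{defi}
Let $\{\Omega_i\}$ be a left F{\o}lner sequence. The mean dimension of a subshift $X\subset K^\Gamma$ is
\[
\mdim X=\lim_{\eps\to0}\ \limsup_{i\to\infty}\frac{\wdm_\eps(X,\ev_{\Omega_i})}{|\Omega_i|}\in[0,\infty].
\]
\end{defi}

This is the $\ell^\infty$ width growth coefficient of \cite{Gou}. Its agreement with the usual definition is recalled in section \ref{s3}.

Two dimensions of the alphabet will be used. For an abelian group $G$, $\dim_GK\leq c$ means that $H^j(K,A;G)=0$ for all $j>c$ and all closed $A\subset K$. We need the following classical facts (see \cite{Dr3}):
\begin{equation}\label{eqcoh}
\dim_GK\leq\dim_\zz K\leq h(K)+1,\qquad h(K^m)=m\,h(K).
\end{equation}
They come from the universal coefficient formula, the Bockstein inequalities and the K\"unneth formula. Also, $h(K)=0$ only if $\dim K=0$. Next, with $I=[0,1]$, let
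\[
\pi_s^j(K,A)=\varinjlim_k\ \big[(K,A)\times(I^k,\partial I^k),\ (S^{j+k},*)\big]
\]
be the stable cohomotopy groups.

\begin{defi}
The stable cohomotopy dimension $\sdim K$ is the least integer $c\geq0$ such that $\pi_s^j(K,A)=0$ for all $j>c$ and all closed $A\subset K$. It is $\infty$ if there is no such integer.
\end{defi}

Dimensions defined by generalized cohomology theories were studied by Dranishnikov \cite{Dr2}. On compact metric pairs, the theory represented by a spectrum has exact sequences of triples and Mayer--Vietoris sequences for closed sets. Its value on $(K,A)$ depends only on $K/A$, and it is continuous: inverse limits are turned into direct limits.

For a compactum $K$, we shall establish the following properties.
\begin{enumerate}\renewcommand{\labelenumi}{{\normalfont P\arabic{enumi}}}
\item (Independence) $\mdim K^\Gamma=\lim_{\eps\to0}\lim_{n\to\infty}\frac1n\wdm_\eps K^n$ (proposition \ref{pind}).
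\item (Cohomological bound) $\mdim K^\Gamma\geq h(K)$ (proposition \ref{plow}).
\item (Homotopical bound) If $f:K\to S^r$, with $r\geq1$, is such that no smash power $f^{\wedge n}:K^n\to S^{rn}$ is null-homotopic, then $\mdim K^\Gamma\geq r$ (proposition \ref{plow}).
\item (Gap) A subshift of $K^\Gamma$ has its mean dimension in $[0,h(K)]\cup\{\infty\}$ (proposition \ref{pgap}).
\item (Absorption) $\mdim K^\Gamma\leq\sdim K$ (proposition \ref{pabs}).
\item (Stable finiteness) If $h(K)\leq1$, then $\sdim K\leq2$ (proposition \ref{pkp}).
\item (Sharpness) There is a compactum $K_\infty$ with $h(K_\infty)\leq2$ which satisfies the hypothesis of P3 for $r=3$ (proposition \ref{pdr}).
\end{enumerate}

\begin{proof}[Proof of theorems \ref{t1} and \ref{t2}]
Theorem \ref{t2} is P4, and theorem \ref{t1}.a follows from P2 and P4. With P5, we obtain
\begin{equation}\label{eqfin}
\sdim K<\infty\quad\Longrightarrow\quad\mdim K^\Gamma=h(K).
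\end{equation}
By P6 this applies when $h(K)\leq1$. The theorem of Dydak and Walsh \cite{DW} (see also \cite{Dr3}) provides a compactum $K_1$ with $\dim K_1=\infty$ and $\dim_\zz K_1^2=3$. By \eqref{eqcoh}, $2h(K_1)\leq3$. Hence $h(K_1)=1$, which completes part b.

For part c take the disjoint unions $K=K_1\sqcup I^n$ and $K'=K_\infty\sqcup I^n$. Both have $h=n$. The first has finite $\sdim$, so \eqref{eqfin} applies to it. By P3 and P7, $\mdim K_\infty^\Gamma\geq3>h(K_\infty)$, so part a gives $\mdim K_\infty^\Gamma=\infty$. The same then holds for $K'$. Finally, $K'$ is infinite dimensional because $\mdim (K')^\Gamma\leq\dim K'$ by P1.
\end{proof}

Properties P1--P4 use only ordinary obstruction theory and are proved first. Section \ref{s4} is devoted to P5. Property P6 depends on a theorem of Kahn and Priddy and is treated in section \ref{s5}. Property P7 comes from Dranishnikov's construction, which is recalled in the appendix.

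\section{Proof of properties P1--P4}\label{s3}

\subsection{Properties of $\wdm_\eps$}

The facts in the next proposition are standard; see \cite{Coo} and \cite[\S3.1]{Gou}. A cover has order at most $k$ if no point lies in more than $k+1$ of its members.

\begin{prop}\label{pbase}
Let $\rho$ and $\rho'$ be continuous pseudo-distances on a compactum $X$.
\begin{enumerate}\renewcommand{\labelenumi}{{\normalfont \alph{enumi}.}}
\item $\wdm_\eps(X,\rho)$ is the least order of a finite open cover by sets of $\rho$-diameter less than $\eps$. It is finite, non-increasing in $\eps$, and at most $\dim X$.
\item If a continuous map from $X$ to a metric space has fibers of $\rho$-diameter less than $\eps$, then the same holds for the preimages of all sets of small enough diameter.
\item $\wdm_\eps(X,\max(\rho,\rho'))\leq\wdm_\eps(X,\rho)+\wdm_\eps(X,\rho')$. In particular, $\wdm_\eps$ is subadditive under products.
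\item If a continuous map does not decrease pseudo-distances, then $\wdm_\eps$ of its source is at most $\wdm_\eps$ of its target.
\end{enumerate}
\end{prop}

A map $\phi=(\phi_1,\dots,\phi_n):X\to K^n$ defines the pseudo-distance
\[
d_\phi(x,y)=\max_i d(\phi_ix,\phi_iy).
\]
The pseudo-distances $\ev_\Omega$ are of this form. The point of the next lemma is that $\delta$ does not depend on $n$.

\begin{lem}\label{lfac}
Let $f:K\to E$ be a map to a finite CW complex with a fixed compatible distance, and let $\eta>0$. There is $\delta>0$ with the following property. For every $n$, every compactum $X$ and every $\phi:X\to K^n$, there are a polyhedron $P$ with $\dim P\leq\wdm_\delta(X,d_\phi)$ and maps
\[
X\xrightarrow{\ u\ }P\xrightarrow{\ v\ }E^n
\]
such that $v_iu$ is $\eta$-close to $f\phi_i$ for each $i$.
\end{lem}

\begin{proof}
Embed $E$ in a Euclidean space, and let $r$ be a retraction of a neighborhood onto $E$. Choose $\kappa>0$ so that, for every $a\in E$, the retraction is defined on the Euclidean ball of radius $\kappa$ about $a$ and sends it within $\eta$ of $a$. Choose $\delta$ so that $f$ sends $\delta$-close points to points at Euclidean distance less than $\kappa$.

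Take a cover $\{U_b\}$ of $X$ as in proposition \ref{pbase}.a, at scale $\delta$, and points $x_b\in U_b$. Let $P$ be its nerve and let $u$ be given by a subordinate partition of unity. Let $\tilde v_i$ be affine on the simplices of $P$ and send the vertex $b$ to $f\phi_i(x_b)$. If the sets spanning a simplex all contain $x$, then $\tilde v_i$ sends that simplex into the ball of radius $\kappa$ about $f\phi_i(x)$. Put $v_i=r\tilde v_i$.
\end{proof}

The following construction is a variant of the Edwards--Walsh resolution \cite{Wal}. We truncate it so that the dimensions of its cells have a long gap.

\begin{lem}\label{lew}
Let $2\leq c<N$ be integers, let $\dim_\zz K\leq c$, and let $g:K\to L$ be a map to a finite simplicial complex. There are a finite CW complex $E$, covered by subcomplexes $E_\sigma$ indexed by the closed simplices $\sigma$ of $L$, and maps $f:K\to E$ and $\omega:E\to L$, such that
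\[
f(g^{-1}\sigma)\subset E_\sigma,\qquad \omega(E_\sigma)\subset\sigma,\qquad \omega(E^{(N)})\subset L^{(c)}.
\]
\end{lem}

\begin{proof}
Put $E_\sigma=\sigma$ if $\dim\sigma\leq c$. The other $E_\sigma$ are defined by induction on dimension. Start with the union of the $E_\tau$ over the proper faces $\tau$ of $\sigma$, and attach new cells of dimensions greater than $N$ to kill $\pi_i$ for all $i\geq N$. Let $E$ be the union of all the $E_\sigma$. Then $E^{(N)}=L^{(c)}$. Since simplices are contractible, the identity of $L^{(c)}$ extends to a map $\omega$ with $\omega(E_\sigma)\subset\sigma$.

Put $f=g$ on $g^{-1}(L^{(c)})$. Suppose that $\dim\sigma>c$ and that $f$ has been defined on $g^{-1}(\partial\sigma)$. The $N$-skeleton of $E_\sigma$ is $\sigma^{(c)}$. Hence $E_\sigma$ is simply connected, and $\pi_i(E_\sigma)=0$ unless $c\leq i<N$. It therefore has a finite Postnikov tower of principal fibrations. The obstructions to extending $f$ to a map $g^{-1}\sigma\to E_\sigma$ lie in the groups
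\[
H^{i+1}\big(g^{-1}\sigma,\ g^{-1}\partial\sigma;\ \pi_i(E_\sigma)\big),\qquad c\leq i<N.
\]
These vanish by \eqref{eqcoh}, since cohomological dimension does not increase on passing to a closed subset. This defines $f$ on $K$. Finally, replace $E$ by a finite subcomplex containing the compact set $f(K)$, and intersect each $E_\sigma$ with it.
\end{proof}

In \cite{Gou}, the unit ball of $\ell^q$ has zero $\ell^p$ dimension for $q<p$ because a bounded sum allows only few large coordinates. We use a similar count, the size of a coordinate now being the dimension of the cell in which it lies.

\begin{prop}\label{pscale}
Let $c\geq2$ and $\dim_\zz K\leq c$. For every $\eps>0$ there is an integer $D$ with the following property. For every integer $N>c$ there is $\delta>0$ such that, for all $n$, all compacta $X$ and all $\phi:X\to K^n$,
\[
\wdm_\eps(X,d_\phi)\leq cn+\frac DN\,\wdm_\delta(X,d_\phi).
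\]
\end{prop}

\begin{proof}
Take a map $g:K\to L$ to a polyhedron with fibers of diameter less than $\eps$, and put $D=\dim L$. Choose $\theta>0$ so that $d(a,b)<\eps$ whenever $g(a)$ and $g(b)$ are $6\theta$-close. Triangulate $L$ with mesh less than $\theta$.

Given $N$, apply lemma \ref{lew}. The map $\omega f$ is $\theta$-close to $g$. Choose $\eta$ so that $\omega$ sends $\eta$-close points to $\theta$-close points, and take $\delta$, $P$, $u$ and $v$ from lemma \ref{lfac}. Write $k=\wdm_\delta(X,d_\phi)$.

Since $\dim P\leq k$, we can deform $v$ to a map $v'$ into the $k$-skeleton of $E^n$ in the usual way. Treat the cells of dimension greater than $k$ in order of decreasing dimension. Modify the map inside such a cell so that it misses a point, then push radially to the boundary. In this process a point never leaves a subcomplex which contains it. So for every $y\in P$ and every $i$, the points $v_i(y)$ and $v'_i(y)$ lie in a common $E_\sigma$, and their images under $\omega$ are $\theta$-close.

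Let $w=\omega^nv'u:X\to L^n$. Each $w_i$ is $3\theta$-close to $g\phi_i$, so the fibers of $w$ have $d_\phi$-diameter less than $\eps$. A cell $e_1\times\dots\times e_n$ of dimension at most $k$ has at most $k/N$ factors of dimension greater than $N$. The other factors are sent by $\omega$ into $L^{(c)}$. Thus $w$ takes its values in a subpolyhedron of $L^n$ of dimension at most $cn+Dk/N$.
\end{proof}

\subsection{Properties of $\mdim$}

Let us first compare with the usual definition. Take weights $a_\gamma>0$ of sum $1$, the distance $\rho(x,y)=\sum a_\gamma d(x(\gamma),y(\gamma))$, and $\rho_\Omega(x,y)=\max_{\gamma\in\Omega}\rho(\gamma x,\gamma y)$. For each $\eps>0$ there is a finite set $S\ni e$ such that, for all $\Omega$,
\[
a_e\,\ev_\Omega\leq\rho_\Omega\leq\ev_{S\Omega}+\eps.
\]
By proposition \ref{pbase}, replacing $\ev_\Omega$ by $\ev_{S\Omega}$ increases $\wdm_\eps$ by at most $|S\Omega\smallsetminus\Omega|\wdm_\eps K$. This is negligible along a F{\o}lner sequence, so $\rho$ and $\ev$ give the same growth factor.

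\begin{prop}\label{pind}
Property P1 holds.
\end{prop}

\begin{proof}
Restriction to $\Omega$ and extension by a fixed letter both preserve pseudo-distances. Hence $\wdm_\eps(K^\Gamma,\ev_\Omega)=\wdm_\eps K^{|\Omega|}$. The sequence $\wdm_\eps K^n$ is subadditive, so its quotient by $n$ converges. Since $\Gamma$ is infinite, $|\Omega_i|\to\infty$.
\end{proof}

The cohomological lower bound is known (see \cite{Tsu}). We include its proof, which also gives P3.

\begin{prop}\label{plow}
Properties P2 and P3 hold.
\end{prop}

\begin{proof}
Let $F$ be a field and $0\neq\alpha\in H^r(K,A;F)$. By continuity, $\alpha=f^*\beta$ for a map $f:(K,A)\to(E,E_0)$ to a polyhedral pair and a class $\beta$. Replacing $E_0$ by a regular neighborhood, we may assume that $f(A)$ lies in its interior.

Apply lemma \ref{lfac} with $X=K^n$ and $\phi=\Id$. Close maps into $E$ are joined by homotopies with short tracks. So if $\eta$ is small enough, independently of $n$, then $vu$ and $f^n$ are homotopic as maps of pairs $(K,A)^n\to(E,E_0)^n$. Therefore $\alpha^{\times n}$ is pulled back from $H^{rn}(P,P_0;F)$ for a closed subset $P_0\subset P$. By the K\"unneth formula $\alpha^{\times n}\neq0$. Hence $\wdm_\delta K^n\geq\dim P\geq rn$, and P2 follows.

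For P3, take $E=S^r$. The same argument shows that $f^{\wedge n}$ factors up to homotopy through $P$. If $\dim P<rn$, every map $P\to S^{rn}$ is null-homotopic. So again $\wdm_\delta K^n\geq rn$.
\end{proof}

\begin{prop}\label{pgap}
Property P4 holds.
\end{prop}

\begin{proof}
Suppose that $\mdim X$ and $h(K)$ are finite. Fix $m\geq1$ and put $c=m\,h(K)+2$. By \eqref{eqcoh}, proposition \ref{pscale} applies to the compactum $K^m$. Arrange the coordinates in $\Omega_i$ in $n=\lceil|\Omega_i|/m\rceil$ blocks of size $m$, repeating a coordinate to fill the last block. This gives $\phi:X\to(K^m)^n$ with $d_\phi=\ev_{\Omega_i}$. Dividing by $|\Omega_i|$, we get
\[
\limsup_{i\to\infty}\frac{\wdm_\eps(X,\ev_{\Omega_i})}{|\Omega_i|}\leq\frac cm+\frac DN\,\mdim X.
\]
Here $D$ does not depend on $N$. Let $N\to\infty$ and then $\eps\to0$ to obtain $\mdim X\leq h(K)+2/m$. Finally let $m\to\infty$.
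\end{proof}

\section{Further properties when $\sdim$ is finite}\label{s4}

We turn to P5. Suppose that $\sdim K\leq c$. The width of $K$ at scale $\eps$ may be far larger than $c$, but the obstructions to lowering it vanish after enough suspensions. In a long product, the factors already present supply the coordinates for these suspensions. Each further copy of $K$ then adds at most $c$ to the bound on the width.

We first suspend using tori. Let $\TT=\rr/\zz$ with its usual distance.

\begin{lem}\label{lsd}
Suppose that $\sdim K\leq c$. Then $\sdim B\leq c$ for every non-empty closed $B\subset K$, and $\sdim(K\times\TT^k)\leq c+k$.
\end{lem}

\begin{proof}
The first claim follows from the exact sequence
\[
\pi_s^j(K,A)\to\pi_s^j(B,A)\to\pi_s^{j+1}(K,B).
\]
For the second it suffices to treat $W=K\times\TT$. For $U$ open in $W$, write $\pi_c^j(U)=\pi_s^j(W,W\smallsetminus U)$. The products $V\times J$, with $V$ open in $K$ and $J$ an open arc of length less than $1/2$, form a basis which is closed under finite intersections. For these sets,
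\[
\pi_c^j(V\times J)\cong\pi_s^{j-1}(K,K\smallsetminus V)=0\qquad\text{if } j>c+1.
\]
The Mayer--Vietoris sequence
\[
\pi_c^j(U)\oplus\pi_c^j(U')\to\pi_c^j(U\cup U')\to\pi_c^{j+1}(U\cap U')
\]
extends this vanishing to finite unions of basic sets, by induction on their number. Continuity extends it to all open sets.
\end{proof}

\begin{lem}\label{lsusp}
Let $\Delta$ be a closed ball and $g:(Y,Y_0)\to(\Delta,\partial\Delta)$ a map from a compact metric pair. Suppose that the induced map $Y\to\Delta/\partial\Delta$ is homotopic, relative to $Y_0$, to the constant map at the base point. Then the restriction of $g\times\Id$ to $(Y_0\times I)\cup(Y\times\partial I)$ extends to a map $Y\times I\to\partial(\Delta\times I)$.
\end{lem}

\begin{proof}
Collapsing $(\partial\Delta\times I)\cup(\Delta\times\{1\})$ gives a homotopy equivalence $q:\partial(\Delta\times I)\to\Delta/\partial\Delta$. The composition of the given restriction with $q$ is the induced map on $Y\times\{0\}$, and the base point elsewhere. The null-homotopy extends this composition to $Y\times I$. Composing with a homotopy inverse of $q$ shows that the restriction is homotopic to a map which extends. Borsuk's homotopy extension theorem concludes.
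\end{proof}

\begin{lem}\label{lstep}
Let $W$ be a compactum with $\sdim W<N$ and $\wdm_\eps W\leq N$. Then, for some $k\geq1$,
\[
\wdm_\eps(W\times\TT^k)\leq N+k-1.
\]
\end{lem}

\begin{proof}
Take $g:W\to L$ with $\dim L\leq N$ and fibers of diameter less than $\eps$. Choose $0<\theta<\eps/2$ so that preimages of sets of diameter at most $2\theta$ have diameter less than $\eps$. Triangulate $L$ with mesh less than $\theta$.

For each $N$-simplex $\sigma$ put $(W_\sigma,A_\sigma)=(g^{-1}\sigma,g^{-1}\partial\sigma)$. By lemma \ref{lsd}, $\pi_s^N(W_\sigma,A_\sigma)=0$. There are finitely many simplices, so there is $k\geq1$ such that, for all of them, the map of pairs
\[
(W_\sigma,A_\sigma)\times(I^{k-1},\partial I^{k-1})\longrightarrow\big((\sigma\times I^{k-1})/\partial(\sigma\times I^{k-1}),\ *\big)
\]
induced by $g\times\Id$ is null-homotopic.

Divide $\TT^k$ into cubes of diameter less than $\theta$, and consider $g\times\Id:W\times\TT^k\to L\times\TT^k$. Let $\sigma\times\tau$ be a cell of dimension $N+k$. By lemma \ref{lsusp}, the restriction of $g\times\Id$ to the preimage of $\partial(\sigma\times\tau)$ extends to a map $W_\sigma\times\tau\to\partial(\sigma\times\tau)$. Replace $g\times\Id$ by these extensions, leaving it unchanged on the preimage of the $(N+k-1)$-skeleton.

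The resulting map is continuous, takes its values in that skeleton, and is $\theta$-close to $g\times\Id$. Its fibers therefore have diameter less than $\eps$.
\end{proof}

To replace the torus by another space, we unwrap it and rescale, a familiar device in controlled topology.

\begin{lem}\label{ltorus}
Let $\eps\leq1/4$ and let $Y$ be a compactum with $\wdm_\eps Y\leq k$. Then
\[
\wdm_\eps(K\times Y)\leq\wdm_\eps(K\times\TT^k).
\]
\end{lem}

\begin{proof}
Put $m=\wdm_\eps(K\times\TT^k)$, and take a finite open cover of $K\times\TT^k$ of order $m$ by sets of diameter less than $\eps$. The projection of each member to $\TT^k$ lies in an evenly covered cube. Lifting gives an open cover $\mathcal U$ of $K\times\rr^k$ of order $m$. Its members project to sets of diameter less than $\eps$ in $K$ and at most $1$ in $\rr^k$.

Take $u:Y\to P$ with $\dim P\leq k$ and fibers of diameter less than $\eps$. Sending the vertices of $P$ to points in general position gives a map $\lambda:P\to\rr^k$ which is affine and injective on each simplex. So $\lambda$ has finite fibers. By compactness and proposition \ref{pbase}.b, each point of $\rr^k$ has a neighborhood whose preimage under $\lambda u$ lies in a finite disjoint union of open sets of diameter less than $\eps$. By Lebesgue's lemma, this holds for all subsets of $\rr^k$ of small enough diameter. After multiplying $\lambda$ by a constant, it holds for all subsets of diameter at most $1$.

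Pull back $\mathcal U$ by $\Id\times\lambda u$. Each member splits into disjoint open subsets of $K\times Y$ of diameter less than $\eps$. These subsets form a cover of order at most $m$, from which we extract a finite subcover.
\end{proof}

\begin{prop}\label{pabs}
Suppose that $\sdim K\leq c$. For every $\eps\in\,]0,1/4]$ there is an integer $j$ such that, for all $n$,
\[
\wdm_\eps K^n\leq cn+j.
\]
In particular, P5 holds.
\end{prop}

\begin{proof}
Let $t\geq0$ be the least integer such that $\wdm_\eps(K\times\TT^j)\leq c+j+t$ for some $j\geq0$. It exists because $\wdm_\eps K$ is finite. If $t\geq1$, then lemma \ref{lsd} allows us to apply lemma \ref{lstep} to $W=K\times\TT^j$ and $N=c+j+t$. This lowers $t$ by one, a contradiction. So $t=0$. Fix a corresponding $j$.

By subadditivity, $\wdm_\eps(K\times\TT^k)\leq c+k$ for all $k\geq j$. Lemma \ref{ltorus} then shows that, for every compactum $Y$ and every $k\geq j$,
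\[
\wdm_\eps Y\leq k\quad\Longrightarrow\quad\wdm_\eps(K\times Y)\leq k+c.
\]
The scale is the same on both sides. Start with a point for $Y$ and $k=j$, and apply this implication $n$ times. Property P5 now follows from P1.
\end{proof}

\section{P6 and the Kahn--Priddy theorem}\label{s5}

The aim here is to show that section \ref{s4} applies to the compactum of Dydak and Walsh.

\begin{prop}\label{pkp}
If $\dim_{\zz/p}K\leq1$ for every prime $p$, then $\sdim K\leq\dim_\zz K$.
\end{prop}

Together with \eqref{eqcoh}, this gives P6. For a pointed CW complex $B$ let $QB=\varinjlim\Omega^k\Sigma^kB$, and let $Q_0S^0$ be the base point component of $QS^0$. Two published results will be used.
\begin{enumerate}\renewcommand{\labelenumi}{{\normalfont (\roman{enumi})}}
\item (Barratt--Eccles \cite{BE}.) Let $B$ be connected, and let $V_k\subset B^k$ be the set of points with at least one coordinate at the base point. Then $QB$ is homotopy equivalent to an increasing union of CW complexes $F_k$, where $F_0$ is a point and $F_k$ is obtained from $F_{k-1}$ by attaching $E\Sigma_k\times_{\Sigma_k}B^k$ along $E\Sigma_k\times_{\Sigma_k}V_k$. Here $E\Sigma_k$ is a contractible complex whose cells are permuted freely by the symmetric group.
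\item (Kahn--Priddy \cite{KP}.) For every prime $p$, the localization $(Q_0S^0)_{(p)}$ is a homotopy retract of $Q(B\zz/p)$, where $B\zz/p$ is the classifying space of $\zz/p$.
\end{enumerate}
The use of (ii) to pass from $B\zz/p$ to infinite loop spaces is known in localization theory; see McGibbon \cite{McG}. We apply the same idea to extension properties.

\begin{defi}
Let $\Ext(K)$ be the class of non-empty CW complexes $M$ such that every map from a closed subset of $K$ to $M$ extends to $K$.
\end{defi}

For $c\geq1$, one has $\dim_GK\leq c$ if and only if $\Ext(K)$ contains the Eilenberg--Mac\,Lane complex of type $(G,c)$ \cite{Dr3}. The closure properties below are standard in extension theory.

\begin{lem}\label{lae}
The class $\Ext(K)$ contains the point. It is closed under homotopy retracts, finite products, increasing unions of subcomplexes and homotopy pushouts.
\end{lem}

\begin{proof}
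Products are immediate. A compact subset of a CW complex lies in a finite subcomplex. This settles increasing unions and, with the homotopy extension theorem, homotopy retracts.

For pushouts we may then assume that $M=M_1\cup M_2$, where the subcomplexes $M_1$, $M_2$ and $M_1\cap M_2$ are in $\Ext(K)$. Let $f:A\to M$ be a map from a closed subset, and put $A_i=f^{-1}(M_i)$. If one of the $A_i$ is empty, the extension exists. Otherwise let
\[
C_1=\{x\mid d(x,A_1)\leq d(x,A_2)\},\qquad C_2=\{x\mid d(x,A_2)\leq d(x,A_1)\}.
\]
These closed sets cover $K$, and $C_i\cap A=A_i$. First extend $f|_{A_1\cap A_2}$ to a map $C_1\cap C_2\to M_1\cap M_2$. Then, for each $i$, extend the resulting map $A_i\cup(C_1\cap C_2)\to M_i$ over $C_i$.
\end{proof}

\begin{lem}\label{lq}
If $B\in\Ext(K)$ is connected, then $QB\in\Ext(K)$.
\end{lem}

\begin{proof}
All the powers $B^k$ are in $\Ext(K)$. The space $V_1$ is a point, and $V_k$ is the union of $V_{k-1}\times B$ and $B^{k-1}\times\{*\}$ along $V_{k-1}\times\{*\}$. So $V_k\in\Ext(K)$ by induction. Now put
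\[
V_{k,m}=(\partial I^m\times B^k)\cup(I^m\times V_k).
\]
Then $V_{k,0}=V_k$, and $V_{k,m}$ is the double mapping cylinder of
\[
I^{m-1}\times B^k\longleftarrow V_{k,m-1}\longrightarrow I^{m-1}\times B^k.
\]
Hence $V_{k,m}\in\Ext(K)$ by induction on $m$.

In (i), $F_k$ is obtained from $F_{k-1}$ by successively attaching copies of $I^m\times B^k$ along $V_{k,m}$, one for each orbit of $m$-cells of $E\Sigma_k$. Each attachment is a homotopy pushout. By lemma \ref{lae}, all the $F_k$ are in $\Ext(K)$, and so is their union.
\end{proof}

\begin{proof}[Proof of proposition \ref{pkp}]
Let $R$ be the fiber of the unit map from the sphere spectrum to the integral Eilenberg--Mac\,Lane spectrum. Its infinite loop space is $Q_0S^0$. The homotopy groups of $R$ are finite and vanish in degrees at most $0$. So $R$ is the wedge of its localizations at the primes, and $Q_0S^0$ is equivalent to the increasing union of the finite products of the spaces $(Q_0S^0)_{(p)}$.

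By hypothesis $B\zz/p\in\Ext(K)$ for every $p$. Lemmas \ref{lq} and \ref{lae}, together with (ii), give $Q_0S^0\in\Ext(K)$. In terms of the unreduced cohomology theory $R^*$, this implies the case $j=0$ of the statement
\begin{equation}\label{eqonto}
R^j(K)\to R^j(A)\ \text{ is onto for every closed } A\subset K.
\end{equation}

Assume \eqref{eqonto} for some $j\geq0$. We claim that $R^{j+1}(A)=0$ for every closed $A$. Suppose that $\alpha\in R^{j+1}(A)$ is not zero. By continuity and Zorn's lemma, there is a minimal closed set $C\subset A$ on which $\alpha$ is not zero. Since $R^{j+1}$ vanishes on a point, $C$ has at least two points. So $C=C_1\cup C_2$ for two proper closed subsets. Consider the exact sequence
\[
R^j(C_1)\oplus R^j(C_2)\to R^j(C_1\cap C_2)\to R^{j+1}(C)\to R^{j+1}(C_1)\oplus R^{j+1}(C_2).
\]
The first map is onto by \eqref{eqonto}, so the last is injective. By minimality the last map kills $\alpha|_C$, a contradiction. This proves the claim, and with it \eqref{eqonto} for $j+1$.

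By induction and the exact sequence of a pair, $R^j(K,A)=0$ for all $j\geq1$ and all closed $A$. The exact sequence
\[
R^j(K,A)\to\pi_s^j(K,A)\to H^j(K,A;\zz)
\]
now shows that $\pi_s^j(K,A)=0$ whenever $j>\dim_\zz K$.
\end{proof}

\appendix
\section{Dranishnikov's compactum and P7}

We recall the construction of \cite{Dr1} (see also \cite{Dr3}), in order to check that its essential map has essential smash powers. Let $\mathcal K_*$ be the first Morava $K$-theory at the prime $3$. This homology theory commutes with increasing unions of CW complexes, and has a K\"unneth isomorphism over its coefficients, which form a graded field.

The reduced $\mathcal K_*$ of the Eilenberg--Mac\,Lane complex of type $(\zz/3,2)$ vanishes \cite{RW}. So does that of the complex of type $(\zz[1/3],2)$, whose reduced homology modulo $3$ is zero. Let $M$ be a countable simplicial complex homotopy equivalent to their product. Then $M$ has the $\mathcal K_*$ of a point.

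\begin{prop}\label{pdr}
There are a compactum $K_\infty$ with $h(K_\infty)\leq2$ and a map $f:K_\infty\to S^3$ none of whose smash powers is null-homotopic.
\end{prop}

\begin{proof}
\emph{One extension problem.} Let $L$ be a polyhedron, $z\in\mathcal K_3(L)$, $A\subset L$ a subpolyhedron and $a:A\to M$ a map. Up to homotopy, $a$ extends to a piecewise linear map on a regular neighborhood $U$ of $A$. Let $C$ be the closure of $L\smallsetminus U$, and put
\[
\tilde L=\{(x,a(x))\mid x\in U\}\ \cup\ (C\times M)\ \subset\ L\times M.
\]
The two pieces and their intersection project to $U$, $C$ and $U\cap C$ by $\mathcal K_*$-isomorphisms. By the Mayer--Vietoris sequence, $\tilde L\to L$ is a $\mathcal K_*$-isomorphism. Hence $z$ lifts to the polyhedron $L'=\tilde L\cap(L\times M_0)$ for a large enough finite subcomplex $M_0\subset M$. The projection $L'\to M$ extends the pull-back of $a$ from the preimage of $A$.

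\emph{The inverse limit.} Start with $L_0=S^3$ and its fundamental class $z_0$. Repeating the step above gives polyhedra $L_0\leftarrow L_1\leftarrow\cdots$, piecewise linear bonding maps, and classes $z_i\in\mathcal K_3(L_i)$ which project to $z_0$. For each $i$ there are countably many pairs consisting of a subcomplex of an iterated barycentric subdivision of $L_i$ and a homotopy class of maps from it to $M$. By a diagonal enumeration, we arrange that the pull-back of every such pair is treated at some later step.

Let $K_\infty=\varprojlim L_i$, and let $f$ be its projection to $S^3$. A map from a closed subset of $K_\infty$ to $M$ factors up to homotopy through one of these pairs, and hence extends. So $M\in\Ext(K_\infty)$. Thus $K_\infty$ has cohomological dimension at most $2$ over $\zz/3$ and over $\zz[1/3]$. Every other prime field is a $\zz[1/3]$-module, so the universal coefficient formula gives $h(K_\infty)\leq2$.

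\emph{The smash powers.} If $f^{\wedge n}$ were null-homotopic, then the corresponding map $L_i^n\to S^{3n}$ would be null-homotopic for some $i$. But that map sends $z_i^{\times n}$ to the fundamental class of $S^{3n}$, which does not come from a point.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BE} M.~G. Barratt and P.~J. Eccles, \emph{$\Gamma^+$-structures I: a free group functor for stable homotopy theory}, Topology \textbf{13} (1974), 23--45.

\bibitem{Coo} M. Coornaert, \emph{Topological dimension and dynamical systems}, Universitext, Springer, 2015.

\bibitem{Dr1} A.~N. Dranishnikov, \emph{On a problem of P.~S. Aleksandrov}, Mat. Sb. \textbf{135} (1988), 551--557.

\bibitem{Dr2} A.~N. Dranishnikov, \emph{Generalized cohomological dimension of compact metric spaces}, Tsukuba J. Math. \textbf{14} (1990), 247--262.

\bibitem{Dr3} A.~N. Dranishnikov, \emph{Cohomological dimension theory of compact metric spaces}, Topology Atlas Invited Contributions \textbf{6} (2001), arXiv:math/0501523.

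\bibitem{DW} J. Dydak and J.~J. Walsh, \emph{Infinite dimensional compacta having cohomological dimension two: an application of the Sullivan conjecture}, Topology \textbf{32} (1993), 93--104.

\bibitem{Gou} A. Gournay, \emph{A dynamical approach to von Neumann dimension}, Discrete Contin. Dyn. Syst. \textbf{26} (2010), 967--987.

\bibitem{Gro} M. Gromov, \emph{Topological invariants of dynamical systems and spaces of holomorphic maps I}, Math. Phys. Anal. Geom. \textbf{2} (1999), 323--415.

\bibitem{GQT} Y. Gutman, Y. Qiao and M. Tsukamoto, \emph{Application of signal analysis to the embedding problem of $\zz^k$-actions}, Geom. Funct. Anal. \textbf{29} (2019), 1440--1502.

\bibitem{KP} D.~S. Kahn and S.~B. Priddy, \emph{The transfer and stable homotopy theory}, Math. Proc. Cambridge Philos. Soc. \textbf{83} (1978), 103--111.

\bibitem{LW} E. Lindenstrauss and B. Weiss, \emph{Mean topological dimension}, Israel J. Math. \textbf{115} (2000), 1--24.

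\bibitem{LPSS} C. Liu, G. Pessil, R. Shi and A. \'Spiewak, \emph{Mean Hausdorff dimension of full shifts}, preprint (2026), arXiv:2612.04016.

\bibitem{McG} C.~A. McGibbon, \emph{Infinite loop spaces and Neisendorfer localization}, Proc. Amer. Math. Soc. \textbf{125} (1997), 309--313.

\bibitem{RW} D.~C. Ravenel and W.~S. Wilson, \emph{The Morava $K$-theories of Eilenberg--MacLane spaces and the Conner--Floyd conjecture}, Amer. J. Math. \textbf{102} (1980), 691--748.

\bibitem{Tsu} M. Tsukamoto, \emph{Mean dimension of full shifts}, Israel J. Math. \textbf{230} (2019), 183--193.

\bibitem{Wal} J.~J. Walsh, \emph{Dimension, cohomological dimension, and cell-like mappings}, in Shape theory and geometric topology, Lecture Notes in Math. \textbf{870}, Springer, 1981, 105--118.

\end{thebibliography}

\end{document}
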